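# Information percolation and maximum flow in Bayesian networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Polyanskiy and Wu bounded the contraction of mutual information across a Bayesian network by the probability of an open path in a site percolation. We strengthen their theorem by counting the paths. Let $\Phi$ be the maximal number of disjoint open paths from the source $X$ to the sinks $V$. Every network with $N$ nodes over a $q$-ary alphabet satisfies
$$I(U;Y_V)\le \mathbb E\min\{I(U;X),\Phi\log q\}+5N,$$
and on every graph this is optimal up to an additive $O(N)$.

For large networks over small alphabets we reduce the error term to $\kappa f\log(eN/f)$, where $f=\mathbb E\Phi$. With Dobrushin's coefficients this holds for all channels, with the optimal constant $\kappa=1$. With Kullback–Leibler coefficients it holds for binary-input symmetric noise, for any fixed strictly positive noise channel, and for all channels after an arbitrarily small increase of the percolation parameters. Finally, we show that the bound with no error term, which is true for erasure networks, is false in general.

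## 1 Introduction

A network can fail to deliver information because it is narrow or because it is long. The cut-set bound measures the first obstruction, and strong data-processing inequalities (SDPIs) measure the second. This paper gives bounds that account for both.

Consider a Bayesian network with a source $X$, further nodes $Y_1,\dots,Y_N$ taking values in $[q]$, and a set $V$ of sinks. Declare each node $v$ open independently with probability $p_v$, the contraction coefficient of the channel from its parents. Let $\Phi$ be the largest number of open directed paths from $X$ to $V$ that are disjoint except at $X$. Building on Evans and Schulman [ES99], Polyanskiy and Wu [PW15, Theorem 5] proved that whenever $U\to X\to Y_V$ and $I(U;X)\le t$,
$$I(U;Y_V)\le t\;\mathbb P[\Phi\ge1]. \tag{1}$$

No better linear inequality exists, since (1) is attained by forwarding a bit through erasure channels. However, (1) allows a single open path to carry all of $t$. In a network of erasure channels a path carries at most $\log q$, so that
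$$I(U;Y_V)\le \mathbb E\min\{t,\Phi\log q\}. \tag{2}$$
This implies both (1) and the cut-set bound with node capacities $p_v\log q$. One would therefore like (2) to hold for every network. We show that it does not, and we find the size of the correction.

Our bounds have the form
$$I(U;Y_V)\le \mathbb E\min\Big\{t,\ \Phi\Big(\log q+\kappa\log\frac1\lambda\Big)\Big\}+\kappa\lambda N,\qquad 0\le\lambda\le1, \tag{3}$$
with $0\cdot\infty=0$. The case $\lambda=0$ is (1), and the case $\lambda=1$ is (2) with an additive error. Taking $\lambda=f/N$, where $f=\mathbb E\Phi$, gives a bound free of the source entropy:
$$I(X;Y_V)\le f\log q+\kappa f\log\frac{eN}{f}. \tag{4}$$
The results are as follows.

1. *Arbitrary channels.* With Kullback–Leibler (KL) coefficients, (3) holds for $\lambda=1$ and $\kappa=5$. On every graph this determines the best possible nonlinear SDPI up to an additive term independent of $q$ and $t$ (Theorem 1).
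2. *Large networks.* With Dobrushin's coefficients, (3) holds for all channels and all $\lambda$, with $\kappa=1$ (Theorem 2). With KL coefficients it holds for all $\lambda$ in the three settings of Corollary 1.
3. *Necessity of the error.* Inequality (2) can fail by an additive $\Omega(N)$ and by a factor $\Omega(\log N)$. No $\kappa<1$ works for all $q$ (Theorem 4).

The closest earlier result is the recursion for nonlinear SDPIs in [PW15, Theorem 11]. For large $q$ it is already suboptimal on three nodes (Table 1). Later work carried the percolation method to undirected models [PW18], to Doeblin coefficients and maximal leakage [MS23, MS25], and to quantum channels [HGNW26]. Max-flow bounds are known for erasure networks with long block codes [DGP+06] and for error exponents at low rate [LS23], and line networks with finite processing length were studied in [NFT07]. To our knowledge, information through general channels has not previously been bounded by the random flow $\Phi$.

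**Organization.** Section 2 collects facts about one channel. Section 3 proves the additive bound and its optimality. Sections 4 and 5 treat large networks, with Dobrushin's and KL coefficients respectively. Section 6 disproves (2) and states what remains open.

**Notation.** Alphabets are finite, logarithms are natural, and $\bar a=1-a$. The output law of a channel $K$ with input law $P$ is $K\circ P$.

## 2 SDPIs for one channel

### 2.1 Contraction coefficients

For a channel $K=P_{Y|X}$ put
$$\eta_{\rm KL}(K)=\sup_{P,Q}\frac{D(K\circ P\|K\circ Q)}{D(P\|Q)},\qquad \eta_{\rm TV}(K)=\max_{a,a'}d_{\rm TV}\big(K(\cdot|a),K(\cdot|a')\big).$$
Its $F_I$-curve is $F_I(t,K)=\sup\{I(U;Y):U\to X\to Y,\ I(U;X)\le t\}$, where $U$ may be taken finite.

We use the following facts from [PW15, Section 2 and Appendix B]. First, $F_I(t,K)\le\eta_{\rm KL}t$ and $\eta_{\rm KL}\le\eta_{\rm TV}$. Second, any two rows $P,Q$ of $K$ satisfy, for $0<s<1$,
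$$\mathrm{LC}_s(P\|Q):=s\bar s\sum_y\frac{(P(y)-Q(y))^2}{sP(y)+\bar sQ(y)}=1-\sum_y\frac{P(y)Q(y)}{sP(y)+\bar sQ(y)}\le\eta_{\rm KL}(K). \tag{5}$$

The first lemma says that a channel reveals only $O(1)$ nats, except with probability about $\eta_{\rm KL}$.

**Lemma 1.** *Let $K$ have outputs in $[q]$ and $\eta_{\rm KL}(K)\le p$. There is a law $\nu$ on $[q]$ such that, for every input $a$ and $Y\sim K(\cdot|a)$, the variable $\ell=\log\frac{K(Y|a)}{2\nu(Y)}$ satisfies*
$$\ell\le\log q,\qquad \mathbb P[\ell>x]\le p+2e^{-x/2}\quad(x\ge0).$$

*Proof.* Let $\nu$ be the average of a fixed row $R$ and the uniform law. Then $\ell\le\log q$ and $e^\ell\le r:=K(Y|a)/R(Y)\in(0,\infty]$. By (5),
$$\bar s\,\bar p\le\mathbb E\frac{\bar s}{sr+\bar s}\le\mathbb P[r\le e^x]+\frac1{se^x}.$$
For $x>0$ take $s=e^{-x/2}$. The case $x=0$ is trivial. ∎

The second lemma reduces SDPIs to two-point inputs, in the manner of [OP22].

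**Lemma 2.** *Let $K=P_{Y|X}$ and $\tilde K$ be channels with the same alphabets, and let $G$ be concave. Suppose that*
$$D(K\circ P\|\tilde K\circ Q)\le G(D(P\|Q))$$
*whenever $P\ll Q$ and $Q$ has at most two atoms. Then $I(U;Y)\le G(I(U;X))$ for all $U\to X\to Y$.*

*Proof.* Fix any $P\ll Q$ and let $r=dP/dQ$. The laws $Q'\ll Q$ with $\mathbb E_{Q'}r=1$ form a polytope whose vertices have at most two atoms. On this polytope $D(rQ'\|Q')$ is linear and $D(K\circ rQ'\|\tilde K\circ Q')$ is convex. The inequality therefore passes from the vertices to $Q$. Now use
$$I(U;Y)\le\mathbb E\,D(K\circ P_{X|U}\|\tilde K\circ P_X)$$
and Jensen's inequality. ∎

### 2.2 An exponential SDPI

Let
$$G_{p,\kappa}(t)=-\kappa\log\big(\bar p+pe^{-t/\kappa}\big).$$
This function is concave, nondecreasing and at most $pt$. Its form is that of the entropy power inequality. Call $K$ *$(p,\kappa)$-contracting* if $F_I(t,K)\le G_{p,\kappa}(t)$ for all $t$. The property is preserved when a function is applied before $K$, and every channel is $(1,\kappa)$-contracting.

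**Proposition 1.** *Write $\eta=\eta_{\rm KL}(K)$.*

*(a) The channel $\mathsf{BSC}(\delta)$ is $((1-2\delta)^2,\tfrac32)$-contracting.*

*(b) If all entries of $K$ are positive, then $K$ is $(\eta,\kappa)$-contracting for some $\kappa<\infty$.*

*(c) If $K$ has outputs in $[q]$ and $b>0$, then $K$ is $\big(\frac{\eta e^b}{\bar\eta+\eta e^b},\frac{\log q}b\big)$-contracting.*

The proof is in Appendix A.

## 3 Max-flow bound on $F_I$-curves

Fix a finite directed acyclic graph with a source $X$ and further nodes $1,\dots,N$ in topological order. Node $v$ carries a variable $Y_v\in[q]$, where $q\ge2$, drawn from a kernel $K_v=P_{Y_v|Y_{\mathrm{pa}(v)}}$. The parents may include $X$, whose alphabet is arbitrary. For nonempty $V\subset[N]$ write $F_{V|X}(t)=F_I(t,P_{Y_V|X})$.

A *cut* is a set $C\subset[N]$ meeting every directed path from $X$ to $V$. Let $\omega_v\sim\mathrm{Bern}(p_v)$ be independent. By Menger's theorem,
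$$\Phi=\min_{C\text{ a cut}}\ \sum_{v\in C}\omega_v .$$

**Theorem 1.** *If $\eta_{\rm KL}(K_v)\le p_v$ for all $v$, then*
$$F_{V|X}(t)\le\mathbb E\min\{t,\Phi\log q\}+5N. \tag{6}$$
*Conversely, for every graph and all $V$, $(p_v)$, $q$ and $t<\infty$, there is such a network with*
$$F_{V|X}(t)\ge\mathbb E\min\{t,\Phi\log q\}-3N. \tag{7}$$

*Proof.* For (6), the idea is to choose the cut after seeing the noise. Assume that some path joins $X$ to $V$, since otherwise $F_{V|X}=0$. Let $P$ be the law of $(U,X,Y_1,\dots,Y_N)$, and take $\nu_v$ and $\ell_v$ from Lemma 1.

For a cut $C$, let $Q^C$ be the law obtained on replacing $K_v$ by $\nu_v$ for all $v\in C$. Let $Q^*=P_U\times P_{XY_1\cdots Y_N}$. These are at most $2^N$ laws, because $\emptyset$ is not a cut. Under each of them $U$ has law $P_U$ and is independent of $Y_V$. The same is therefore true of their average $\bar Q$. Writing $\imath=\log\frac{P_{UX}}{P_UP_X}(U,X)$, we have $P/Q^*=e^{\imath}$ and $P/Q^C=\prod_{v\in C}2e^{\ell_v}$. Hence
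$$I(U;Y_V)\le D(P\|\bar Q)\le2N\log2+\mathbb E\min\Big\{\imath,\ \min_C\sum_{v\in C}\ell_v\Big\}. \tag{8}$$

Generate each $Y_v$ from a fresh uniform variable, listing the possible outputs in increasing order of $\ell_v$. By Lemma 1, a quantile transform of the same uniform variable gives $\xi_v\in[0,\infty]$ with $\ell_v\le\xi_v$ and
$$\mathbb P[\xi_v>x]=\min\{1,\ p_v+2e^{-x/2}\},\qquad x\ge0.$$
The $\xi_v$ are independent of one another and of $(U,X)$. Put $\omega_v=\mathbf 1\{\xi_v=\infty\}$, and let $\zeta_v$ equal $\xi_v$ if it is finite and $0$ otherwise. Then $\omega_v\sim\mathrm{Bern}(p_v)$, and
$$\ell_v\le\omega_v\log q+\zeta_v,\qquad \mathbb E\zeta_v\le\int_0^\infty\min\{1,2e^{-x/2}\}\,dx=2+2\log2 .$$
So (8) is at most $(2+4\log2)N+\mathbb E\min\{\imath,\Phi\log q\}$. Since $\imath$ is independent of $\Phi$ and $\mathbb E\imath\le t$, Jensen's inequality gives (6).

For (7) we use random maps, as in [ACLY00, ADT11]. Let $U=X$ be uniform on $M=\lfloor e^t\rfloor$ points. Let $g_v$ be independent uniformly random functions into $[q]$. Set $Y_v=g_v(Y_{\mathrm{pa}(v)})$ if $\omega_v=1$, and $Y_v=1$ otherwise. For each fixed $g$ we have $\eta_{\rm KL}(K_v)\le\eta_{\rm TV}(K_v)\le p_v$.

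Fix $\omega$ and two inputs $x\ne x'$. Suppose that the two runs differ exactly at $X$ and on a set $A\subset[N]\setminus V$. The nodes outside $A$ with a parent in $A\cup\{X\}$ form a cut, so at least $\Phi$ of them are open. Given the earlier maps, each of these open nodes takes the same value in both runs with probability $1/q$. Summing over $A$, the two inputs give the same $Y_V$ with probability at most $2^Nq^{-\Phi}$. By Jensen's inequality,
$$I(X;Y_V|\omega,g)\ge\log M-\mathbb E\log\big(1+M2^Nq^{-\Phi}\big)\ge\mathbb E\min\{\log M,\Phi\log q\}-(N+1)\log2 .$$
Fix a $g$ attaining at least the average. Removing the conditioning on $\omega$ costs at most $N\log2$, and $\log M\ge t-\log2$. The total loss is $(2N+2)\log2\le3N$. ∎

Thus the largest possible value of $I(X;Y_V)/\log q$ tends to $\mathbb E\Phi$ as $q\to\infty$. Table 1 compares this with the earlier bounds.

| Network | Cut-set | [PW15, Theorem 11] | Theorem 1 |
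|---|---|---|---|
| Two parallel noisy nodes | $1$ | $1$ | $1$ |
| The same, both feeding one noiseless sink | $1$ | $1$ | $3/4$ |
| Two fully connected layers of two noisy nodes | $1$ | $3/4$ | $5/8$ |

*Table 1. Bounds on $I(X;Y_V)/\log q$ as $q\to\infty$. Noisy nodes have $p_v=1/2$ and noiseless nodes have $p_v=1$. The earlier bounds are evaluated with the node curves $p_v\min\{t,\log q\}$.*

## 4 Large networks: Dobrushin's coefficients

The error in (6) is negligible only when $q$ is large. It arises because the proof pays a constant for every node. We now pay about $\log N$ for each open node of the minimum cut, and nothing for its closed nodes.

**Theorem 2.** *If $\eta_{\rm TV}(K_v)\le p_v$ for all $v$, then (3) holds for all $\lambda\in[0,1]$ with $\kappa=1$. In particular,*
$$I(X;Y_V)\le f\log\frac{eqN}f,\qquad f=\mathbb E\Phi .$$

Coupling two runs of a network yields a disagreement percolation, as in [BM94] and [PW15, Theorem 8]. We couple one run to $2^N$ others, each of which yields its own percolation configuration. The next lemma shows that the worst case is when all these configurations coincide. It is a sequential form of the classical fact that comonotone sums are extremal in the convex order.

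**Lemma 3.** *Let $\mathcal F_0\subset\dots\subset\mathcal F_N$ be a filtration. For $j$ in a finite set, let $b^j_v$ be $\mathcal F_v$-measurable bits with $\mathbb P[b^j_v=1|\mathcal F_{v-1}]=p_v$. Let $h_j:\{0,1\}^N\to[0,\infty)$ be nonincreasing, with at least one strictly positive. Then*
$$\mathbb E\log\sum_jh_j(b^j)\ge\mathbb E\log\sum_jh_j(\omega).$$

*Proof.* Take $\omega$ independent of $\mathcal F_N$, and let
$$H_v=\sum_jh_j(b^j_1,\dots,b^j_v,\omega_{v+1},\dots,\omega_N).$$
Given $\mathcal F_{v-1}$ and $\omega_{v+1},\dots,\omega_N$, there are constants $a>0$ and $d_j\ge0$ such that
$$H_v=a+\sum_jd_j(1-b_v^j),\qquad H_{v-1}=a+(1-\omega_v)\sum_jd_j .$$
These variables have the same conditional mean, and $H_v$ lies between the two possible values of $H_{v-1}$. Concavity gives $\mathbb E\log H_v\ge\mathbb E\log H_{v-1}$. Apply this for $v=N,\dots,1$. ∎

*Proof of Theorem 2.* Let $K=P_{Y_V|X}$. For any $C\subset[N]$, let $K^C$ be the channel from $X$ to $Y_V$ when the nodes of $C$ output independent uniform symbols. Put
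$$\tilde K=(1+\lambda)^{-N}\sum_C\lambda^{|C|}K^C .$$
The right side of (3) is concave and nondecreasing in $t$. By Lemma 2 it suffices to prove
$$D(K\circ P\|\tilde K\circ Q)\le\lambda N+\mathbb E\min\big\{D(P\|Q),\ \Phi\log(q/\lambda)\big\} \tag{9}$$
for $P\ll Q$ supported on two letters, which we call $0$ and $1$.

*The coupling.* Take two parent configurations $a,a'$ of a node $v$. The corresponding rows of $K_v$ share mass at least $\bar p_v$. So there is a law $\Pi_v(y,y',b|a,a')$ with marginals $K_v(\cdot|a)$, $K_v(\cdot|a')$ and $\mathrm{Bern}(p_v)$, under which $y=y'$ whenever $b=0$ or $a=a'$. Choose it to be symmetric under exchanging $(y,a)$ and $(y',a')$.

Let $X\sim P$. We construct the true run $Y$ with input $X$ and, for each $C$, a run $Y^C$ with input $1-X$. At node $v$, first draw $Y_v$. Then proceed as follows for each $C$.

- If $v\notin C$, draw $(Y^C_v,b^C_v)$ from $\Pi_v(\cdot|Y_{\mathrm{pa}(v)},Y^C_{\mathrm{pa}(v)})$ conditioned on $y=Y_v$.
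- If $v\in C$, put $Y_v^C=Y_v$ and let $b_v^C$ be a fresh $\mathrm{Bern}(p_v)$ bit.

Given $X$ and everything drawn before node $v$, each $b_v^C$ is $\mathrm{Bern}(p_v)$.

Let $s_C(b)=1$ if every path from $X$ to $V$ contains a node of $C$ or a node with $b_v=0$, and let $s_C(b)=0$ otherwise. Tracing disagreements backwards shows that $s_C(b^C)=1$ implies $Y^C_V=Y_V$.

*A lower bound on $\tilde K\circ Q$.* For $v\notin C$, the variable $Y_v^C$ has conditional law $K_v(\cdot|Y^C_{\mathrm{pa}(v)})$ given the past. By the chain rule, the law of $Y^C_V$ given $X=x$ is at most $q^{|C|}K^C(\cdot|1-x)$. Likewise $K(\cdot|x)\le q^{|C|}K^C(\cdot|x)$. Thus both rows of $q^{|C|}K^C$ dominate $\mathbb P[Y_V=\cdot\,,\ s_C(b^C)=1\,|\,X=x]$, for either $x$. It follows that
$$(K^C\circ Q)(y)\ge q^{-|C|}\,\mathbb P[Y_V=y,\ s_C(b^C)=1]. \tag{10}$$

For $C=\emptyset$ more is true. By the symmetry of the coupling, $\mu(y)=\mathbb P[Y_V=y,\ s_\emptyset(b^\emptyset)=1\,|\,X=x]$ does not depend on $x$. With $r=Q(X)/P(X)>0$ we obtain
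$$(K\circ Q)(y)=\mu(y)+\sum_xQ(x)\big(K(y|x)-\mu(y)\big)\ge\mathbb E\big[\mathbf 1\{Y_V=y\}\,h_\emptyset(b^\emptyset)\big], \tag{11}$$
where $h_\emptyset=s_\emptyset+(1-s_\emptyset)r$.

Put $h_C=(\lambda/q)^{|C|}s_C$ for $C\ne\emptyset$. By (10) and (11),
$$\frac{(\tilde K\circ Q)(Y_V)}{(K\circ P)(Y_V)}\ge e^{-\lambda N}\,\mathbb E\Big[\sum_Ch_C(b^C)\,\Big|\,Y_V\Big].$$
Jensen's inequality now gives
$$D(K\circ P\|\tilde K\circ Q)\le\lambda N-\mathbb E\log\sum_Ch_C(b^C). \tag{12}$$

*Conclusion.* Condition on $X$. We claim that
$$-\mathbb E\log\sum_Ch_C(b^C)\le\mathbb E\Big[\mathbf 1\{\Phi\ge1\}\min\Big\{\log\frac1r,\ \Phi\log\frac q\lambda\Big\}\Big]. \tag{13}$$
If $r>1$, keep only the term $C=\emptyset$ and use the fact that $b^\emptyset$ has the law of $\omega$.

If $r\le1$, every $h_C$ is nonincreasing, so Lemma 3 lets us replace all the $b^C$ by $\omega$. When $\Phi=0$ we have $h_\emptyset(\omega)=1$. When $\Phi\ge1$ we have $h_\emptyset(\omega)=r$, and the set $C$ of open nodes in a minimum cut has $h_C(\omega)=(\lambda/q)^\Phi$. This proves (13).

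Average (13) over $X$. Since $\mathbb E\log(1/r)=D(P\|Q)$, Jensen's inequality and (12) yield (9). ∎

## 5 Large networks: KL coefficients

For very noisy channels $\eta_{\rm KL}$ can be of order $\eta_{\rm TV}^2$, and then coupling gives the wrong percolation parameter. In its place we use the exponential SDPI of Section 2.2.

**Theorem 3.** *Suppose that each $K_v$ is $(p_v,\kappa)$-contracting. Let $\lambda\in[0,1]$ and $c=\log q+\kappa\log(1/\lambda)$. Then*
$$F_{V|X}(t)\le\kappa\lambda N-\kappa\log\mathbb E\,e^{-\min\{t,\,c\Phi\}/\kappa}. \tag{14}$$
*By Jensen's inequality, (3) follows.*

*Proof.* We remove nodes in reverse topological order, following [ES99, PW15]. Inequality (15) below comes from the argument of [PW15, Theorem 11]. The exponential form makes that recursion linear, so it can be solved.

For a set $S$ of nodes, possibly containing $X$, put $\Gamma(S)=e^{-I(U;Y_S)/\kappa}$. Let $w\in[N]$ be the last node of $S$, and let $S'=S\setminus\{w\}$. Given $Y_{S'}$, the chain $U\to Y_{\mathrm{pa}(w)}\to Y_w$ is Markov with kernel $K_w$. By concavity,
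$$I(U;Y_w|Y_{S'})\le G_{p_w,\kappa}\big(I(U;Y_{\mathrm{pa}(w)}|Y_{S'})\big).$$
By the chain rule this reads
$$\Gamma(S)\ge\bar p_w\Gamma(S')+p_w\Gamma(S'\cup\mathrm{pa}(w)). \tag{15}$$
Also $I(U;Y_w|Y_{S'})\le\log q$, so $\lambda\Gamma(S)\ge\theta\,\Gamma(S')$ with $\theta=e^{-c/\kappa}$. Adding this to $\bar\theta$ times (15) gives
$$(1+\lambda)\Gamma(S)\ge(1-\bar\theta p_w)\Gamma(S')+\bar\theta p_w\Gamma(S'\cup\mathrm{pa}(w)). \tag{16}$$

Let $\pi(S)$ be the probability of an open path from $X$ to $S$ when the parameters are $\bar\theta p_v$, with $\pi(S)=1$ if $X\in S$. Put $\gamma(S)=1-\pi(S)+\pi(S)e^{-t/\kappa}$. Conditioning on the state of $w$ gives
$$\gamma(S)=(1-\bar\theta p_w)\gamma(S')+\bar\theta p_w\gamma(S'\cup\mathrm{pa}(w)).$$
Moreover $\Gamma\ge\gamma$ on subsets of $\{X\}$. Induction on $w$ in (16) gives $\Gamma(S)\ge(1+\lambda)^{-w}\gamma(S)$.

The new percolation is obtained from $\omega$ by closing each open node with probability $\theta$. As in [ACC+83], this closes a minimum cut with probability $\theta^\Phi$. Hence $\gamma(V)\ge\mathbb E\max\{e^{-t/\kappa},\theta^\Phi\}$, which proves (14). ∎

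**Corollary 1.** *Inequality (3) holds for all $\lambda\in[0,1]$ in each of the following settings.*

*(a) Each node sends a Boolean function of its parents through a binary-input symmetric channel, and $p_v$ is the KL coefficient of that channel. Here $\kappa=3/2$, and $q$ is replaced by $2$ whatever the output alphabets.*

*(b) A channel $K$ with positive entries is fixed. Each node either sends a function of its parents through $K$ and has $p_v=\eta_{\rm KL}(K)$, or has $p_v=1$. Here $\kappa$ depends only on $K$.*

*(c) The kernels are arbitrary, with KL coefficients $\eta_v$, and $p_v=\eta_ve^b/(\bar\eta_v+\eta_ve^b)$ for some $b>0$. Here $\kappa=(\log q)/b$.*

*Proof.* Parts (b) and (c) follow from Theorem 3 and Proposition 1.

For (a), recall that a binary-input symmetric channel is equivalent to a $\mathsf{BSC}(\Delta_v)$ whose random parameter $\Delta_v$ is revealed with the output. Evaluating (5) at $s=1/2$ gives $\mathbb E(1-2\Delta_v)^2\le p_v$. The vector $\Delta$ is independent of $(U,X)$, so $I(U;Y_V)\le I(U;Y_V|\Delta)$. Given $\Delta$, the network has binary nodes, and Theorem 3 gives (3) with parameters $(1-2\Delta_v)^2$. Averaging over the independent $\Delta_v$ replaces these parameters by their means. The right side of (3) is nondecreasing in each parameter. ∎

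**Remark.** For arbitrary kernels one can keep the exact KL coefficients at the price of a depth factor. Suppose that each path has at most $L$ non-source nodes, and take $b=1/L$ in (c). Thinning from $p_v$ to $\eta_v$ preserves each open path with probability at least $1/e$. With $f$ computed from the $\eta_v$, (4) therefore gives
$$I(X;Y_V)\le ef\log q\,\Big(1+L\log\frac{eN}f\Big).$$

**Evaluation for the BSC.** Consider a Boolean circuit with $N$ gates, in which gate $v$ errs with probability $\delta_v\ge0$. Let $p_v=(1-2\delta_v)^2$. From (4), and from (14) with $\lambda=0$, we get
$$I(X;Y_V)\le\min\Big\{f\log2+\frac32f\log\frac{eN}f,\ \ \frac32\log\frac1{\mathbb P[\Phi=0]}\Big\}.$$
Unlike (1), neither bound grows with the entropy of $X$. For parallel channels with $\delta\to1/2$, the ratio of capacity to $\log(1/\mathbb P[\Phi=0])$ tends to $1/2$. The constant in the second bound is thus within a factor of three of the best possible.

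We can also apply (15) to the outputs of $U\to X^n\to Y^n$, where the channel is $\mathsf{BSC}(\delta)^n$. With $\eta=(1-2\delta)^2$ this gives
$$I(U;Y^n)\le-\frac32\log\sum_{\sigma\subset[n]}\eta^{|\sigma|}\bar\eta^{\,n-|\sigma|}e^{-\frac23I(U;X_\sigma)}.$$
By Jensen's inequality, this strengthens the BSC case of Samorodnitsky's inequality [Sam15] as stated in [PW15, Theorem 20].

## 6 Comparison to erasure networks

Erasure channels are extremal for the linear bound (1), and also for parallel channels [PW15, Section 6]. For the $F_I$-curve of a general network they are not. The example uses zero-error list decoding with feedback, an idea of Shannon [Sha56] and Elias [Eli88].

**Theorem 4.** *Fix $q\ge3$. There are networks with $N\to\infty$ and $\eta_{\rm KL}(K_v)\le\eta_{\rm TV}(K_v)\le p_v$ such that*
$$\mathbb E\Phi\to1,\qquad I(X;Y_V)\ge\Big(1-\frac2q-o(1)\Big)\log N .$$
*Consequently (2) is false, and (4) fails in general for $\kappa<1-2/q$. The term $5N$ in (6) cannot be replaced by $o(N)$.*

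*Proof.* Let $E$ be the channel that maps $z\in[q]$ to a uniform element of $[q]\setminus\{z\}$. Its Dobrushin coefficient is $p=1/(q-1)$. Let $X$ be uniform on $M=\lceil(q/(q-1))^n\rceil$ messages.

A *stage* consists of $n$ noisy nodes, with $p_v=p$, followed by one noiseless node, with $p_v=1$. Each node sees the message and the earlier nodes of its stage. Start with the list $\mathcal L_0$ of all messages. The $i$-th noisy node splits $\mathcal L_{i-1}$ by a fixed rule into $q$ parts whose sizes differ by at most one. It sends the index of the part containing $X$ through $E$. The output names a part that does not contain $X$, and deleting that part gives $\mathcal L_i$.

At least $\lfloor|\mathcal L_{i-1}|/q\rfloor$ messages are deleted, so
$$|\mathcal L_i|-(q-1)\le\Big(1-\frac1q\Big)\big(|\mathcal L_{i-1}|-(q-1)\big).$$
Hence $|\mathcal L_n|\le q$. The noiseless node outputs the position of $X$ in $\mathcal L_n$, so the outputs of the stage determine $X$.

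Place $L=\lceil n\bar p^{\,-n}\rceil$ stages in series. Only the first is connected to $X$. Each later node has the whole preceding stage among its parents and recovers the message from it. Let $V$ be the last stage. Then
$$I(X;Y_V)=\log M\ge n\log\frac q{q-1}\ge\frac nq .$$

Every stage is a cut. With probability at least $1-e^{-n}$, some stage has all its noisy nodes closed. Therefore $1\le\mathbb E\Phi\le1+ne^{-n}$. Finally, $N=(n+1)L$, so
$$\log N=n\log\frac{q-1}{q-2}+O(\log n)\le\frac n{q-2}+O(\log n).$$
This proves the first assertion.

For the last assertion, fix $n$ so large that $\log M>\mathbb E\Phi\cdot\log q$, and take disjoint copies carrying independent messages. The information, the flow and the number of nodes all add over the copies. ∎

**Remark.** One case is left open. For arbitrary kernels and exactly $p_v=\eta_{\rm KL}(K_v)$, inequality (3) holds with an absolute constant $\kappa$ at $\lambda=0$ by [PW15] and at $\lambda=1$ by Theorem 1. We have not proved it with an absolute constant for $0<\lambda<1$. Theorem 2 covers kernels with $\eta_{\rm KL}=\eta_{\rm TV}$, and Corollary 1(a) covers symmetric noise. We also do not know whether (2) holds with KL coefficients when $q=2$.

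## Appendix A. Proof of Proposition 1

**(a)** Let $h$ be the binary entropy and put
$$\phi(x)=\log2-h\Big(\frac{1-\sqrt x}2\Big)=\sum_{m\ge1}\frac{x^m}{2m(2m-1)},\qquad0\le x\le1 .$$
Mrs. Gerber's lemma gives $F_I(\phi(x),\mathsf{BSC}(\delta))=\phi(\eta x)$ with $\eta=(1-2\delta)^2$, and the curve is constant for $t\ge\log 2$; see [PW15, Section 5]. We must show that
$$e^{-2\phi(\eta x)/3}\ge\bar\eta+\eta e^{-2\phi(x)/3}.$$
This holds if $e^{-2\phi/3}$ is concave, that is, if $\frac23(\phi')^2\le\phi''$. The coefficient of $x^m$ in $\phi''$ is $\frac{m+1}{2(2m+3)}\ge\frac16$. Its coefficient in $\frac23(\phi')^2$ is
$$\frac16\sum_{i=0}^m\frac1{(2i+1)(2m-2i+1)}=\frac1{6(m+1)}\sum_{i=0}^m\frac1{2i+1}\le\frac16 .$$

**(b)** Assume $\eta>0$, the other case being trivial. Let $\psi(d)=d^2/(1+d)$, a convex function bounded by $\min\{d,d^2\}$. We claim that for some $c>0$ and all two-point inputs $P\ll Q$,
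$$\eta D-D(K\circ P\|K\circ Q)\ge c\,\psi(D),\qquad D=D(P\|Q). \tag{17}$$
There are finitely many pairs of input letters, so we may fix one pair, with rows $A$ and $B$. If $A=B$, then $c=\eta$ works. Suppose that $A\ne B$ and $P\ne Q$.

Let $u$ and $u'$ be the masses that $P$ and $Q$ give to the first letter, and let $J$ be the interval between them. Put $w(s)=|u-s|/(s\bar s)$ and $\rho(s)=\mathrm{LC}_s(A\|B)$. Taylor's formula gives
$$D=\int_Jw,\qquad D(K\circ P\|K\circ Q)=\int_J\rho\,w .$$
By (5) and positivity, $\rho(0)=\rho(1)=0$ and $\rho''\le-2c_1$, where
$$c_1=\sum_yA(y)B(y)(A(y)-B(y))^2>0.$$
So $\rho$ has its maximum at some $s_*\in(0,1)$, and $\eta-\rho(s)\ge c_1(s-s_*)^2$.

Let $\epsilon=\frac12\min\{s_*,\bar s_*\}$ and $J_0=J\cap[s_*-\epsilon,s_*+\epsilon]$. There are two cases.

- If $\int_{J_0}w\le D/2$, the left side of (17) is at least $c_1\epsilon^2D/2$.
- Otherwise, note that $w\le\sqrt D/\epsilon^2$ on $J_0$, by Pinsker's inequality. A density bounded by $\beta$ and of total mass $m$ has second moment at least $m^3/(12\beta^2)$ about any point. So the left side of (17) is at least $c_1\epsilon^4D^2/96$.

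This proves (17).

Let $t=I(U;X)\le\log|\mathcal X|$ and $\kappa=(1+\log|\mathcal X|)/(2c)$, where $\mathcal X$ is the input alphabet. By Lemma 2,
$$I(U;Y)\le\eta t-c\,\psi(t)\le\eta t-\frac{t^2}{2\kappa}\le\kappa\eta\big(1-e^{-t/\kappa}\big)\le G_{\eta,\kappa}(t).$$

**(c)** A channel with $q$ outputs attains its capacity on at most $q$ input letters [Gal68, Section 4.5]. Its capacity is therefore at most $\eta\log q$, and $F_I(t,K)\le\eta\min\{t,\log q\}$. The function $G_{p,\kappa}$ is concave and nondecreasing, and it vanishes at $0$. So it suffices to check that $G_{p,\kappa}(\log q)\ge\eta\log q$. For the stated $p$ and $\kappa$ this reads
$$\bar p+pe^{-b}=\frac1{\bar\eta+\eta e^b}\le e^{-\eta b},$$
which holds by convexity of the exponential. ∎
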